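\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\G}{\Gamma}
\newcommand{\rt}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\br}{\mathrm{br}}

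\begin{document}

\title{Exact transience criteria for random walks in Markovian environments on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We give necessary and sufficient conditions for the transience of a random walk on a
Galton--Watson tree whose weights are driven by a Markov chain along each line of descent.
We first allow an arbitrary transition kernel. The critical offspring mean then solves an
optimal stopping problem on a single ray, and, if the offspring variance is positive and finite,
a capacity decides every case. Next, under the uniformity condition of Barbour \& Collevecchio,
or a much weaker one, we obtain a spectral criterion. It includes the critical case, and needs no
ellipticity, tightness or moment condition on the weights. Finally, we find the exact threshold
for walks that alter each weight once, and confirm two conjectures about once-reinforced walks.

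\section{Introduction}\label{intro}

This paper is about random walk on a Galton--Watson tree with offspring mean $b>1$, in an
environment that evolves as a Markov chain along rays. Our aim is to decide, from the law of the
environment on one ray, exactly when the walk is transient. The method is to describe transience
by means of non-negative martingales on a ray. A martingale of finite energy forces the walk to
escape, and the escape probabilities in turn supply such a martingale.

For i.i.d.\ weights distributed as $A$, Lyons \& Pemantle~\cite{LP92} showed that the walk is
transient if and only if $b\min_{\lambda\in[0,1]}\E A^\lambda>1$; see \cite{Far11,MP02} for
related models, and \cite{MPV07} for finitely many types. Barbour \& Collevecchio~\cite{BC}
introduced Markovian environments with a general state space. They impose a uniformity condition on
the kernel, Assumption~1 below, and work with the limiting logarithmic moment function $\Lambda$
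of the products of weights. Their Theorem~3.6 gives positive recurrence if
$\inf_{[0,1]}\Lambda<-\ln b$. It gives transience if a truncated form of this infimum exceeds
$-\ln b-\ln(1-\eta)$, where $\eta$ is the mass that the conditional law of a weight can lose at $0$
and $\infty$; their Assumption~2 is that $\eta<1$. For uniformly elliptic weights the two
conditions meet, but the critical case is not covered. They also give sufficient conditions for
the transience of a walk that alters each weight once. For a given weighted tree there are the
criteria of Lyons~\cite{Ly90,Ly92} and, for once-reinforced walks, of Collevecchio, Kious \&
Sidoravicius~\cite{CKS}; see \cite{LN26,MN26} for recent analogues for excited walks. These
involve all the flows or cutsets of the tree, and still have to be evaluated when the weights are
random.

In Section~\ref{general}, we make no assumption on the kernel. Theorem~\ref{thm-general} identifies
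the critical value of $b$, and determines the escape probability up to constant factors under two
mild conditions on the branching. Examples show that neither condition can be omitted. In
Section~\ref{markov}, we make the criterion explicit. Theorem~\ref{thm-main} states that, under
Assumption~1 alone,
\[
   \text{the walk is transient}\quad\Longleftrightarrow\quad
   \min_{\lambda\in[0,1]}\Lambda_*(\lambda)>-\ln b,
\]
where $\Lambda_*$ is obtained from $\Lambda$ by capping the weights and then removing the cap. The
same statement with $\Lambda$ in place of $\Lambda_*$ is false. Theorem~\ref{thm-irred} goes
beyond Assumption~1, and covers, for instance, Gaussian autoregressions. In Section~\ref{once}, we
find the exact threshold for the walk that alters its weights, and extend the results to arbitrary
trees (Theorem~\ref{thm-once}). A special case is the critical recurrence conjectured by
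Collevecchio, Holmes \& Kious \cite[Remark~1.6]{CHK}. We also show that the transience criterion of
\cite{CKS} fails without its extra hypothesis, as its authors expected.

Several of our tools are borrowed. The reduction to a single ray is the theme of \cite{Co06,BC}.
The branching structure of edge crossings goes back at least to \cite{KKS}, and was used on trees by
Basdevant \& Singh~\cite{BS09}. We obtain it from Rubin's construction~\cite{Da90}, and our open
vertices form the ruin percolation of~\cite{CKS}. Capacity criteria for trees with i.i.d.\ labels
are due to Evans~\cite{Ev92}, Lyons~\cite{Ly92} and Pemantle \& Peres~\cite{PP95}. Thresholds for
the survival of branching processes with infinitely many types were characterized by Bertacchi \&
Zucca~\cite{BZ09} and by Maillard \& Tough~\cite{MT25}.

We now define the model. Let $\Gcal$ be a Galton--Watson tree with root $\rt$, whose offspring
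variable $\xi$ has mean $b\in(1,\infty)$. A vertex $\nu$ has generation $|\nu|$, parent $\nu^{-1}$
and children $\nu i$, $1\le i\le b(\nu)$. The root is given an additional parent $\rt^{-1}$. A
\emph{ray} is an infinite line of descent from $\rt$.

Let $K$ be a Markov kernel on a Polish space $\Sigma$. Each vertex has a mark $\G_\nu\in\Sigma$.
Given the tree and the marks up to generation $n$, the families $(\G_{\nu i})_{i\le b(\nu)}$,
$|\nu|=n$, are independent. The law of such a family depends only on $\G_\nu$ and $b(\nu)$, and each
of its members has law $K(\G_\nu,\cdot)$. Dependence within a family is arbitrary; if there is none,
we say that \emph{siblings are independent}.

Fix measurable functions $A,D\colon\Sigma\to(0,\infty)$, and write $A_\nu:=A(\G_\nu)$ and
$D_\nu:=D(\G_\nu)$. The walk $\bX$ starts at $\rt$ and is absorbed at $\rt^{-1}$. From $\nu$, it
chooses a neighbour with probability proportional to
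\[
   1\ \text{ for }\nu^{-1},\qquad A_{\nu i}\ \text{ for an unvisited child }\nu i,\qquad
   D_{\nu i}\ \text{ for a visited child }\nu i .
\]
The walk is \emph{static} if $D=A$; this is the usual random walk in a random environment. We write
$\bP_x$ for the joint law of all the random objects when $\G_\rt=x$, and $\bP_\mu$ when $\G_\rt$ has
law $\mu$. The walk is \emph{transient} if $\bP_x(\bX\text{ is never absorbed})>0$, and
\emph{recurrent} otherwise.

Let $(\G_n)_{n\ge0}$ be a Markov chain with kernel $K$ and natural filtration $(\Fcal_n)$, and put
$A_n:=A(\G_n)$ and $D_n:=D(\G_n)$. Define $C_0=Z_0=\Psi_0=1$ and
\begin{equation}\label{psi}
   C_n:=\prod_{i=1}^nA_i,\qquad Z_n:=1+D_nZ_{n-1},\qquad
   \Psi_n:=\prod_{i=1}^n\frac{A_i}{A_i+1/Z_{i-1}} .
\end{equation}
In the static case, $1/\Psi_n=\sum_{i=0}^n1/C_i$. In general, Lemma~\ref{lem-cross} applied to a path
shows that $\E_x\Psi_n=\bP_x(T_n<T_{-1})$, where $T_n$ is the time at which the walk on a single ray
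first reaches generation $n$. We use the convention $0/0=0$, and $c$ denotes a positive finite
constant that may change from line to line.

\section{Arbitrary environments}\label{general}

Nothing is assumed about $K$ in this section. Since a mark can record the whole past, the weights
along a ray may have any law at all. Fix the initial mark $x$, and define
\begin{align}
   b_c&:=\inf\Bigl\{\beta>1\colon\ \inf_\tau\E_x[\beta^\tau\Psi_\tau]>0\Bigr\}\in[1,\infty],\label{bc}\\
   \Ecal(\beta)&:=\inf_M\sum_{n\ge0}\beta^{-n}\,\E_x[M_n^2/\Psi_n].\label{energy}
\end{align}
Here $\tau$ runs over the bounded $(\Fcal_n)$-stopping times, and $M$ over the non-negative
$(\Fcal_n)$-martingales with $M_0=1$.

\begin{theorem}\label{thm-general}
Suppose that the walk is static or, more generally, that $D\le aA$ for a constant $a\ge1$.
\begin{itemize}
\item[{\rm(i)}] The walk is transient if $b>b_c$, and recurrent if $b<b_c$.
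\item[{\rm(ii)}] Suppose that $\E\xi^2<\infty$, and that either $\xi$ is not constant or siblings are
independent. Then there are $c_1,c_2\in(0,\infty)$, depending only on $a$ and the law of $\xi$, such that
\[
   c_1/\Ecal(b)\ \le\ \bP_x(\bX\text{ is never absorbed})\ \le\ c_2/\Ecal(b).
\]
In particular, the walk is transient if and only if $\Ecal(b)<\infty$.
\end{itemize}
\end{theorem}

We begin with a construction that is valid for every $D$. Given the marked tree, take independent
point processes on $(0,\infty)$ as follows. For each vertex $\nu$, let $P_\nu$ be a Poisson process
of rate $1$. For $\nu\ne\rt$, let $Q_\nu$ have independent exponential gaps, the first of rate
$A_\nu$ and the others of rate $D_\nu$. List the points of $P_\nu$ and of all the $Q_{\nu i}$ in
increasing order. The $k$-th departure from $\nu$ goes to $\nu^{-1}$ if the $k$-th point belongs to
$P_\nu$, and to $\nu i$ if it belongs to $Q_{\nu i}$. By the lack of memory of the exponential
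distribution, this produces $\bX$.

Set $N_\rt:=1$. Recursively, let $L_\nu$ be the $N_\nu$-th point of $P_\nu$, with $L_\nu:=0$ if
$N_\nu=0$, and let $N_{\nu i}$ be the number of points of $Q_{\nu i}$ in $(0,L_\nu)$. Call $\nu$
\emph{open} if $N_\nu\ge1$. The ancestors of an open vertex are open. The pairs
$Y_\nu:=(\G_\nu,N_\nu)$ form a branching Markov chain. Along a line of descent they form a Markov
chain $Y_n=(\G_n,N_n)$, whose kernel and filtration we denote by $\hK$ and $(\hF_n)$. We also allow
other values of $N_\rt$, noting that every $N_\nu$ is non-decreasing in $N_\rt$. Let $u(y)$ be the
probability that infinitely many vertices are open when $Y_\rt=y$.

\begin{lemma}\label{lem-cross}
\begin{itemize}
\item[{\rm(a)}] The walk is absorbed if and only if finitely many vertices are open, and it then visits
exactly the open vertices of $\Gcal$. Thus $\bP_x(\bX\text{ is never absorbed})=u(x,1)$.
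\item[{\rm(b)}] Condition on $(\G_i)_{i\ge0}$. If $N_{n-1}$ is geometric on $\{1,2,\dots\}$ with mean $z$,
then $N_n\ge1$ with probability $A_n/(A_n+1/z)$, and on this event $N_n$ is geometric with mean
$1+D_nz$. Hence, if $N_0=1$, then $N_n\ge1$ with probability $\Psi_n$, and on this event $N_n$ is
geometric with mean $Z_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Count the start as a jump from $\rt^{-1}$ to $\rt$. If the walk jumps from $\nu^{-1}$ to $\nu$ at
most $N_\nu$ times, then it uses no point beyond $L_\nu$ at $\nu$, and so jumps from $\nu$ to $\nu i$
at most $N_{\nu i}$ times. By induction these bounds hold everywhere. If finitely many vertices are
open, there are therefore finitely many jumps, and the walk is absorbed. Conversely, an absorbed walk
crosses each edge equally often in the two directions, and its last departure from any vertex is to
the parent. The same induction then gives equality in all the bounds.

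(b) The variable $L_{n-1}$ is exponential with mean $z$. It exceeds the first point of $Q_n$ with
probability $A_n/(A_n+1/z)$, and the excess is again exponential with mean $z$. The number of further
points of $Q_n$ before $L_{n-1}$ is thus geometric on $\{0,1,\dots\}$ with mean $D_nz$.
\end{proof}

Let $Y_0=(x,1)$. Call an $(\hF_n)$-martingale $M$ \emph{admissible} if $M\ge0$, $M_0=1$ and $M_n=0$
on $\{N_n=0\}$. Define
\[
   \hE(\beta):=\inf\Bigl\{\sum_{n\ge0}\beta^{-n}\E M_n^2\colon\ M\text{ admissible}\Bigr\}.
\]
The next proposition gives criteria for transience for all $K$, $A$ and $D$. Part~(b) is a martingale
form of the thresholds in \cite{BZ09,MT25}. Parts (a) and~(c) are in the spirit of
\cite{Ev92,Ly92,PP95}, but allow dependent siblings.

\begin{proposition}\label{prop-surv}
Let $u_0:=u(x,1)$.
\begin{itemize}
\item[{\rm(a)}] If $\gamma:=\E\xi^2/b<\infty$, then $u_0\ge1/\{\gamma\hE(b)\}$.
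\item[{\rm(b)}] If $\hE(\beta)<\infty$ for some $\beta\in(1,b)$, then $u_0>0$. If $u_0>0$, then
$\hE(\beta)<\infty$ for all $\beta>b$.
\item[{\rm(c)}] If $\xi$ is not constant, or if siblings are independent, then $u_0\le c_2/\hE(b)$, where
$c_2$ depends only on the law of $\xi$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $M$ be admissible, and let $M_\nu$ be $M_{|\nu|}$ evaluated along the ancestral line of $\nu$. Then
$W_n:=b^{-n}\sum_{|\nu|=n}M_\nu$ is a martingale of mean $1$. Distinct families are conditionally
independent, and $(\sum_iM_{\nu i})^2\le b(\nu)\sum_iM_{\nu i}^2$. Hence
\[
   \E(W_{n+1}-W_n)^2\le b^{-2n-2}\,b^n\,\E\xi^2\,\E M_{n+1}^2=\gamma\,b^{-n-1}\E M_{n+1}^2 .
\]
Since $\gamma\ge1$, we get $\sup_n\E W_n^2\le\gamma\sum_nb^{-n}\E M_n^2$. If $W_n>0$, then generation $n$
contains an open vertex, and $\bP(W_n>0)\ge1/\E W_n^2$. This proves~(a). For the first claim in~(b),
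choose $m$ with $\E(\xi\wedge m)>\beta$, keep only the first $m$ children of every vertex, and apply~(a)
to the resulting subtree.

Now suppose that $u_0>0$. Start from $Y_\rt=y$, and write $U_i:=u(Y_{\rt i})$. By the branching property,
\begin{equation}\label{fixed}
   u(y)=\E\Bigl[1-\prod_{i\le\xi}(1-U_i)\Bigr]\ \le\ \E\sum_{i\le\xi}U_i=b\,\hK u(y)=:h(y).
\end{equation}
It follows that
\[
   M_n:=b^nJ_n\,u(Y_n)/u_0,\qquad\text{where}\quad J_n:=\prod_{k<n}\frac{u(Y_k)}{h(Y_k)}\le1,
\]
is an admissible martingale. As $M_n\le b^n/u_0$ and $\E M_n=1$, we have $\E M_n^2\le b^n/u_0$, which
completes the proof of~(b).

For~(c), put $e_n:=b^n\E[J_n^2u(Y_n)^2]$ and $f_n:=b^n\E[J_n^2u(Y_n)]$, so that $e_n\le f_n$ and
$f_0=u_0$. Since $b^{-n}\E M_n^2=e_n/u_0^2$, it suffices to show that $\sum_ne_n\le c_2u_0$. With $u$
and $h$ evaluated at $Y_n$, we have $J_{n+1}h=J_nu$ and
\begin{equation}\label{tele}
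   f_n-f_{n+1}=b^n\,\E\bigl[J_n^2\,(u/h)(h-u)\bigr]\ \ge\ b^n\,\E\bigl[J_{n+1}^2(h-u)\bigr].
\end{equation}
To bound $h-u$ from below, let $S$ be the number of children of the root that have infinitely many
open descendants. Given the first generation, $S$ is a sum of independent Bernoulli variables with means
$U_i$. Also $h-u=\E(S-1)^+$, and $S(S-1)\le m(S-1)^+$ when $\xi\le m$. Thus, for every $m\ge1$,
\begin{equation}\label{loss}
   m(h-u)\ \ge\ \E\Bigl[\sum_{i\ne j}U_iU_j\,;\ \xi\le m\Bigr].
\end{equation}

If siblings are independent, the $U_i$ are i.i.d.\ given $\xi$ and $L_\rt$, so that
$\E[U_iU_j\,|\,\xi]\ge(h/b)^2$. Choose $m$ such that $\gamma':=b^{-2}\E[\xi(\xi-1);\xi\le m]>0$. Then
\eqref{tele} and~\eqref{loss} give $m(f_n-f_{n+1})\ge\gamma'e_n$, and so $\sum_ne_n\le mu_0/\gamma'$.

If $\xi$ is not constant, choose $m$ such that $\gamma'':=b^{-2}\E[\xi^2;\xi\le m]>1$. Write
$\sum_{i\ne j}U_iU_j=(\sum_iU_i)^2-\sum_iU_i^2$, and apply Jensen's inequality given $\xi$. This shows
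that the right hand side of~\eqref{loss} is at least $\gamma''h^2-b\hK(u^2)$. Hence
$m(f_n-f_{n+1})\ge\gamma''e_n-e_{n+1}$, and summing gives
\[
   (\gamma''-1)\sum_{n<k}e_n\ \le\ m(f_0-f_k)+e_k\ \le\ mu_0\qquad\text{for all }k. \qedhere
\]
\end{proof}

It remains to integrate out the crossing numbers. The second inequality below rests on a one-sided
version of the quasi-independence used in~\cite{CKS}.

\begin{lemma}\label{lem-compare}
We always have $\Ecal(\beta)\le\hE(\beta)$. If $D\le aA$ with $a\ge1$, then $\hE(\beta)\le4^a\Ecal(\beta)$.
\end{lemma}

\begin{proof}
If $\hM$ is admissible, then $M_n:=\E[\hM_n\,|\,\Fcal_n]$ is an $(\Fcal_n)$-martingale. By the
Cauchy--Schwarz inequality and Lemma~\ref{lem-cross}(b), $M_n^2\le\Psi_n\E[\hM_n^2\,|\,\Fcal_n]$. This
gives the first inequality.

For the second, fix $n\le k$, and condition for the moment on $(\G_i)_{i\ge0}$. Let $f(j)$ be the
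probability that $N_k\ge1$ given $N_n=j$, and put $p_j:=f(j)-f(j-1)\ge0$. Let $N$ be geometric on
$\{1,2,\dots\}$ with mean $z$, and set
\[
   F(z):=\E f(N)=\sum_{j\ge1}p_j(1-1/z)^{j-1}.
\]
Since $i\vee j\ge(i+j)/2$ and $\sqrt{1-1/z}\le1-1/(2z)$,
\[
   \E f(N)^2=\sum_{i,j\ge1}p_ip_j(1-1/z)^{(i\vee j)-1}\le F(2z)^2 .
\]
Let $Z_i(z)$ solve the recursion in~\eqref{psi} for $i>n$, with $Z_n(z)=z$, and put
$s_i(z):=1/\{D_iZ_{i-1}(z)\}$. By Lemma~\ref{lem-cross}(b), and by telescoping,
\[
   \frac1{F(z)}=\prod_{i=n+1}^k\Bigl(1+\frac{D_i}{A_i}\,s_i(z)\Bigr),\qquad
   \prod_{i=n+1}^k\bigl(1+s_i(z)\bigr)=\frac{Z_k(z)}{zD_{n+1}\cdots D_k}.
\]
For $s\ge s'\ge0$ and $0\le\alpha\le a$, Bernoulli's inequality gives
$\frac{1+\alpha s}{1+\alpha s'}\le\frac{1+as}{1+as'}\le\bigl(\frac{1+s}{1+s'}\bigr)^a$. Therefore
$F(2z)/F(z)\le\{2Z_k(z)/Z_k(2z)\}^a\le2^a$. Since $F(Z_n)=\Psi_k/\Psi_n$, we conclude that
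\begin{equation}\label{quasi}
   \E\bigl[f(N_n)^2\,\big|\,(\G_i)_{i\ge0}\bigr]\le4^a\,\Psi_k^2/\Psi_n .
\end{equation}

Now let $M$ be a martingale for which the sum in~\eqref{energy} is finite. For $n\le k$, define
\[
   \hM^k_n:=\E\bigl[M_k\one_{\{N_k\ge1\}}/\Psi_k\,\big|\,\hF_n\bigr]
           =\E\bigl[M_kf(N_n)/\Psi_k\,\big|\,\hF_n\bigr].
\]
This is an admissible martingale up to time $k$. Because $\E[M_k\,|\,\hF_n]=M_n$, the Cauchy--Schwarz
inequality and~\eqref{quasi} yield
\[
   \E(\hM^k_n)^2\le\E\bigl[M_nM_kf(N_n)^2/\Psi_k^2\bigr]\le4^a\,\E[M_nM_k/\Psi_n]=4^a\,\E[M_n^2/\Psi_n].
\]
Along a diagonal subsequence of $k$, each $\hM_n^k$ converges weakly in $L^2$. The limits form an
admissible martingale that satisfies the same bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Part~(ii) follows from Lemma~\ref{lem-cross}(a), Proposition~\ref{prop-surv} and Lemma~\ref{lem-compare}.
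So does part~(i), once we show that $b_c=\inf\{\beta>1\colon\Ecal(\beta)<\infty\}$.

For $\tau$ and $M$ as in \eqref{bc} and~\eqref{energy},
\[
   1=(\E_xM_\tau)^2\le\E_x[\beta^\tau\Psi_\tau]\;\E_x[\beta^{-\tau}M_\tau^2/\Psi_\tau],
\]
so that $\inf_\tau\E_x[\beta^\tau\Psi_\tau]\ge1/\Ecal(\beta)$. Conversely, let $V_n$ be the essential
infimum of $\E_x[\beta^\tau\Psi_\tau\,|\,\Fcal_n]$ over bounded stopping times $\tau\ge n$. This Snell
envelope is a submartingale with $0\le V_n\le\beta^n\Psi_n$. If $V_0>0$, then
\[
   M_n:=\frac{V_n}{V_0}\prod_{k<n}\frac{V_k}{\E_x[V_{k+1}\,|\,\Fcal_k]}
\]
is a martingale with $M_n\le\beta^n\Psi_n/V_0$. Hence $\E_x[M_n^2/\Psi_n]\le\beta^n/V_0$, and
$\Ecal(\beta')<\infty$ for every $\beta'>\beta$.
\end{proof}

Without either of the two conditions in Theorem~\ref{thm-general}(ii), the behaviour at $b=b_c$ is not
determined by $K$, $A$, $D$ and $b$. The following static examples show this.

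\begin{example}
On the binary tree, take $\Sigma=\{*,\dagger\}$ and $x=*$, with $K(*,\cdot)$ uniform and $\dagger$
absorbing. Let $A(*)=2$ and $A(\dagger)=1/4$. A ray of marks $*$ is transient, and a subtree of marks
$\dagger$ is recurrent. If siblings are independent, the vertices marked $*$ form a critical branching
process, and the walk is recurrent. If instead every $*$ has exactly one child marked $*$, chosen at
random, the walk is transient.
\end{example}

\begin{example}
This example reflects a known effect of infinite variance; see \cite[Section~1]{PP95}. Let siblings be
independent, with $b=2$, $\Sigma=\{0,1,\dots\}\cup\{\dagger\}$ and $x=0$. Put $m_n:=(1+n/3)^2$. The chain
moves from $n-1$ to $n$ with probability $p_n:=m_n/(2m_{n-1})$, and otherwise to the absorbing state
$\dagger$. Let $A(n)=2$ and $A(\dagger)=1/4$. The martingale $2^n\one_{\{\G_n=n\}}/m_n$ gives
$\Ecal(2)\le\sum_n2/m_n<\infty$, so the walk is transient whenever $\E\xi^2<\infty$.

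Now let $\E s^\xi=1-2(1-s)+(1-s)^{3/2}$. Write $v_n/m_n$ for the probability that a vertex marked $n$ has
an infinite line of descent with integer marks. Then $v_{n-1}=v_n\{1-\frac12\sqrt{v_n/(2m_{n-1})}\}$. If
$v_0>0$, this gives $v_{n-1}^{-1/2}\ge v_n^{-1/2}+\frac14(2m_{n-1})^{-1/2}$ for all $n$, which is impossible
because $\sum_nm_n^{-1/2}=\infty$. So the walk is recurrent.
\end{example}

\section{Irreducible Markovian environments}\label{markov}

We now compute the threshold, and settle the critical case for every offspring law and every dependence
between siblings. The hypothesis on the kernel in~\cite{BC} is the following.

\medskip
\noindent{\bf Assumption 1.} {\sl For some integers $1\le\ell\le\ell'$ and some $\kappa\ge1$, we have
$K^\ell(x,\cdot)\le(\kappa/\ell')\sum_{i=1}^{\ell'}K^i(y,\cdot)$ for all $x,y\in\Sigma$.}
\medskip

For $\lambda\in[0,1]$, define
\[
   \Lambda_*(\lambda):=\lim_{r\to\infty}\lim_{n\to\infty}\frac1n\ln\sup_{x\in\Sigma}
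        \E_x\prod_{i=1}^n(A_i\wedge r)^\lambda .
\]
The inner limit exists by submultiplicativity, and the outer one by monotonicity. The function used
in~\cite{BC} is $\Lambda(\lambda):=\limsup_nn^{-1}\ln\sup_x\E_xC_n^\lambda$. Clearly $\Lambda_*\le\Lambda$,
with equality if $A$ is bounded above or if the marks are i.i.d.

\begin{theorem}\label{thm-main}
Under Assumption~1, and for every initial mark, the static walk is transient if and only if
\begin{equation}\label{crit}
   \min_{\lambda\in[0,1]}\Lambda_*(\lambda)>-\ln b .
\end{equation}
\end{theorem}

\begin{remark}
The truncated kernels of~\cite{BC} are obtained by conditioning the next weight to lie in an interval
$(\eps,r]$, an event of probability at least $1-\eta_{\eps,r}$. Their logarithmic moment functions are
therefore at most $\Lambda_*-\ln(1-\eta_{\eps,r})$. Since $\eta_{\eps,r}\to\eta$, the transience condition
of \cite[Theorem~3.6]{BC} implies~\eqref{crit}. The recurrence condition there implies that \eqref{crit}
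fails.
\end{remark}

We deduce Theorem~\ref{thm-main} from a more general result. For the rest of the section, suppose that $K$
is \emph{irreducible}: there is a probability measure $\pi$ such that $\sum_{n\ge1}K^n(x,B)>0$ for all $x$
whenever $\pi(B)>0$. A non-empty absorbing set then has $\pi$-measure $1$.

For a positive function $w$, let $K_w(x,\dd y):=K(x,\dd y)w(y)$. Put $w_*:=A/(1+A)$ and $K_*:=K_{w_*}$. The
kernel $K_*$ is irreducible too. By the minorization theorem \cite[Theorem~2.1]{Nu84}, there are a set $H$
that is accessible from every state, an integer $m\ge1$, and a non-zero measure that lies below
$K_*^m(x,\cdot)$ for all $x\in H$. After increasing $m$ so that this measure charges $H$, we obtain
$\delta>0$ and a probability measure $\mu$ on $H$ such that
\begin{equation}\label{minor}
   K_*^m(x,\cdot)\ge\delta\mu\qquad\text{for all }x\in H .
\end{equation}

Let $\Phi_n$ be either $\Psi_n$, or $\prod_{i=1}^nw(\G_i)$ for some $w\ge w_*$. Write $\Phi^{(n)}$ for the
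same functional of the shifted chain $(\G_{n+i})_{i\ge0}$. Since $Z_i\ge1$ for all $i$, we have in both cases
\begin{equation}\label{super}
   \Phi_{n+k}\ge\Phi_n\Phi_k^{(n)},\qquad\Phi_n\ge\prod_{i=1}^nw_*(\G_i).
\end{equation}
Define $a_n(\Phi):=\E_\mu[\Phi_n;\G_n\in H]$. By \eqref{minor} and~\eqref{super}, $a_{n+m+k}\ge\delta a_na_k$.
So the sequence $(\delta a_{k-m})_{k\ge m}$ is supermultiplicative, and
\begin{equation}\label{rate}
   \limsup_{n\to\infty}a_n(\Phi)^{1/n}=\sup_{k\ge m}\{\delta a_{k-m}(\Phi)\}^{1/k}\ \ge\ \delta^{1/m}.
\end{equation}
We denote this rate by $\theta$ when $\Phi=\Psi$, and by $\rho[w]$ in the other case. Thus $0<\theta\le1$, and
$1/\rho[w]$ is the convergence parameter of $K_w$ in the sense of~\cite{Nu84}. The rates do not depend on the
choices made in~\eqref{minor}: by accessibility, a second choice gives $a'_{n+k}\ge ca_n$ for a fixed $k$.

The sets
\[
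   G_j:=\Bigl\{x\colon\ \sum_{i=0}^jK_*^i(x,H)\ge1/j\Bigr\},\qquad j\ge1,
\]
contain $H$ and increase to $\Sigma$. In place of Assumption~1, we only ask that the chain return quickly
enough to one of them.

\medskip
\noindent{\bf Assumption R.} {\sl There is a $j$ such that
$\liminf_nb^n\,\bP_x(\G_1,\dots,\G_n\notin G_j)=0$ for all $x\in\Sigma$.}

\begin{theorem}\label{thm-irred}
Let $K$ be irreducible, and let $A$ and $D$ be arbitrary.
\begin{itemize}
\item[{\rm(i)}] If $b\theta>1$, the walk is transient for every initial mark.
\item[{\rm(ii)}] If $b\theta\le1$ and Assumption~R holds, the walk is recurrent for $\pi$-almost every
initial mark $x$, and for every $x$ such that $K^n(x,\cdot)\ll\pi$ for some $n$.
\item[{\rm(iii)}] For the static walk, $\theta=\min_{\lambda\in[0,1]}\rho[A^\lambda]$.
\end{itemize}
\end{theorem}

Parts (i) and (ii) rest on the next two lemmas.

\begin{lemma}\label{lem-mart}
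For every $\beta>1/\theta$ and every initial mark, there is an admissible martingale with $M_n\le c\beta^n$
for all $n$.
\end{lemma}

\begin{proof}
By~\eqref{rate}, there is a $k\ge m$ with $\delta a_{k-m}(\Psi)\ge\beta^{-k}$. Let $F:=H\times\{1,2,\dots\}$.
For $y=(x',n')\in F$, monotonicity in $N_0$, Lemma~\ref{lem-cross}(b), \eqref{minor} and~\eqref{super} give
\[
   \hK^k(y,F)\ge\E_{x'}[\Psi_k;\G_k\in H]\ge\delta a_{k-m}(\Psi)\ge\beta^{-k}.
\]
Choose $i$ with $\hK^i(Y_0,F)>0$, and set
\[
   M_{i+jk}:=\frac{\one_{\{Y_i\in F\}}}{\hK^i(Y_0,F)}\,
        \prod_{l=1}^j\frac{\one_{\{Y_{i+lk}\in F\}}}{\hK^k(Y_{i+(l-1)k},F)},\qquad j\ge0 .
\]
At the remaining times, define $M$ by conditional expectation.
\end{proof}

\begin{lemma}\label{lem-stop}
Suppose that $b\theta\le1$. Then, for every $j$ and every $(\Fcal_n)$-stopping time $\tau$,
\[
   \E_\mu[b^\tau\Psi_\tau;\ \tau<\infty,\ \G_\tau\in G_j]\le j(j+1)/\delta .
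\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{stopH}
   \E_\mu[b^\tau\Psi_\tau;\ \tau<\infty,\ \G_\tau\in H]\le1/\delta .
\end{equation}
By monotone convergence, we may take $\tau$ to be bounded. If \eqref{stopH} fails, there is a $\beta\in(1,b)$
such that $q:=\delta\,\E_\mu[\beta^\tau\Psi_\tau;\G_\tau\in H]>1$. Let $\tau_0:=0$, and obtain $\tau_{l+1}$ from
$\tau_l$ by waiting $m$ steps and then applying the rule $\tau$ to the shifted chain. The strong Markov
property, \eqref{minor} and~\eqref{super} give
\[
   q^l\le\E_\mu[\beta^{\tau_l}\Psi_{\tau_l};\ \G_{\tau_l}\in H]\le\sum_{n\ge0}\beta^na_n(\Psi)
   \qquad\text{for all }l .
\]
The series converges, since $\beta\theta<1$, and this is a contradiction.

By~\eqref{super} and the definition of $G_j$, the expectation in the lemma is at most $j$ times the sum of the
left hand sides of~\eqref{stopH} for the stopping times $\tau,\tau+1,\dots,\tau+j$.
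\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-irred}]
(i) Take $1/\theta<\beta<\beta'<b$. The martingale of Lemma~\ref{lem-mart} has $\E M_n^2\le c\beta^n$. Hence
$\hE(\beta')<\infty$, and Proposition~\ref{prop-surv}(b) applies.

\smallskip
(ii) By~\eqref{fixed}, $u(y)=0$ if and only if $\hK u(y)=0$. For each $n\ge1$, the measure $\hK((x,n),\cdot)$
is equivalent to the product of $K(x,\cdot)$ and counting measure on $\{0,1,\dots\}$. So the set
$\Sigma_0:=\{x\colon u(x,n)=0\}$ is the same for all $n\ge1$, and
\[
   x\in\Sigma_0\quad\Longleftrightarrow\quad K(x,\Sigma_0)=1 .
\]
If $\Sigma_0\ne\emptyset$, it follows that $\pi(\Sigma_0)=1$, and that $x\in\Sigma_0$ whenever
$K^n(x,\cdot)\ll\pi$, as required. Suppose, then, that $\Sigma_0=\emptyset$. We obtain a contradiction by counting
open rays under $\bP_\mu$.

Let $j$ be as in Assumption~R. Given the mark $x$ of a vertex, the expected number of lines of descent of length
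$n$ from it that avoid $G_j$ is $b^n\bP_x(\G_1,\dots,\G_n\notin G_j)$. So, almost surely, every ray has infinitely
many marks in $G_j$. Let $\Pi_k$ be the set of open vertices at which the marks on the ancestral line make their
$k$-th visit to $G_j$. By Lemmas \ref{lem-cross}(b) and~\ref{lem-stop}, $\E_\mu|\Pi_k|\le j(j+1)/\delta$ for all $k$.
Any finite collection of open rays meets $\Pi_k$ in distinct vertices once $k$ is large. By Fatou's lemma, the
number of open rays is therefore almost surely finite. Since $\Sigma_0=\emptyset$, it is non-zero with positive
probability. Hence there is a vertex $\nu$ for which the event
\[
   I_\nu:=\{\text{exactly one open ray passes through }\nu\}
\]
has positive probability.

Let $v(x)$ be the $\bP_x$-probability that there are at least two open rays. The root has two open children with
positive probability, and $\Sigma_0=\emptyset$, so $v>0$ everywhere. Considering the first child of the root gives
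$v\ge pK_*v$, where $p:=\bP(\xi\ge1)$. By~\eqref{minor}, it follows that
\begin{equation}\label{unif}
   v(x)\ \ge\ c_0:=\frac{p^{j+m}\delta}{j(j+1)}\int v\,\dd\mu\ >\ 0\qquad\text{for all }x\in G_j .
\end{equation}
On $I_\nu$, there are infinitely many $n$ such that $\nu$ has an open descendant in generation $n$ with mark in
$G_j$. For each such $n$, the conditional probability of $I_\nu$, given the branching chain $Y$ up to generation
$n$, is at most $1-c_0$. L\'evy's zero--one law gives $\bP_\mu(I_\nu)=0$, a contradiction.

\smallskip
(iii) For $\lambda\in[0,1]$, we have $A^\lambda\ge w_*$ and $\Psi_n\le1\wedge C_n\le C_n^\lambda$. Thus
$\rho[A^\lambda]$ is defined, and $\theta\le\rho[A^\lambda]$. For $k\ge m$ and $r\ge1$, define a finite measure with
compact support in $\R$ by
\[
   \chi_{k,r}(\cdot):=\delta\,\bP_\mu\bigl(\ln C_{k-m}\in\cdot\,,\ \G_{k-m}\in H,\
         A_1,\dots,A_{k-m}\in[1/r,r]\bigr).
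\]
Its transform $g_{k,r}(\lambda):=\int e^{\lambda s}\chi_{k,r}(\dd s)$ is continuous in $\lambda$, and increases to
$g_k(\lambda):=\delta a_{k-m}(C^\lambda)$ as $r\to\infty$. By~\eqref{rate}, $\rho[A^\lambda]=\sup_kg_k(\lambda)^{1/k}$ is
lower semicontinuous, and so attains its minimum on $[0,1]$.

Let $0<t<\min_\lambda\rho[A^\lambda]$. The sets $O_k:=\{\lambda\in[0,1]\colon g_k(\lambda)>t^k\}$ are relatively open and
cover $[0,1]$, and $O_k\subset O_{jk}$ by supermultiplicativity. By compactness, $O_k=[0,1]$ for some $k$. By
compactness again, there is an $r$ such that $g_{k,r}>t^k$ on $[0,1]$. Fix these $k$ and $r$.

Divide the first $jk$ steps of the chain into $j$ blocks of length $k$. Call the first $m$ steps of each block
\emph{connecting}, and the others \emph{free}. Let $s_l$ be the sum of $\ln A_i$ over the free steps of block $l$, and
put $\underline s:=\min_{0\le l\le j}(s_1+\dots+s_l)$. If all the free weights lie in $[1/r,r]$, then, since
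$w_*\le A\wedge1$,
\[
   (jk+1)\Psi_{jk}\ \ge\ \min_{0\le n\le jk}C_n\ \ge\ r^{-k}e^{\underline s}
        \prod_{i\text{ connecting}}w_*(\G_i).
\]
Take expectations on the event that the free weights lie in $[1/r,r]$ and that every block ends in $H$. Applying
\eqref{minor} to the connecting steps of each block, we obtain
\[
   a_{jk}(\Psi)\ \ge\ \frac{r^{-k}}{jk+1}\int e^{\underline s}\,\chi_{k,r}(\dd s_1)\cdots\chi_{k,r}(\dd s_j).
\]
Proposition~\ref{prop-tilt} in the Appendix now gives $\theta^k\ge\min_{[0,1]}g_{k,r}>t^k$, which proves~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix $y_0\in\Sigma$, and put $\pi:=(1/\ell')\sum_{i=1}^{\ell'}K^{i+\ell}(y_0,\cdot)$. This is a mixture of the measures
$K^\ell(x,\cdot)$, so Assumption~1 shows that $K$ is irreducible with respect to $\pi$. It also gives, for all $x$,
\begin{equation}\label{dom}
   K^{2\ell}(x,\cdot)\le\kappa\pi,\qquad\text{and hence}\qquad
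   \bP_x(\G_1,\dots,\G_n\notin G_j)\le\{\kappa\pi(G_j^c)\}^{\lfloor n/2\ell\rfloor}.
\end{equation}
Since $\pi(G_j^c)\to0$, Assumption~R holds. By Theorem~\ref{thm-irred}, for every initial mark, the walk is transient
if and only if $b\min_\lambda\rho[A^\lambda]>1$.

It remains to show that $\ln\rho[A^\lambda]=\Lambda_*(\lambda)$. For $r\ge1$ we have $(A\wedge r)^\lambda\ge w_*$, and
$\rho[(A\wedge r)^\lambda]\uparrow\rho[A^\lambda]$ as $r\to\infty$, by~\eqref{rate} and monotone convergence. So it is enough
to prove that
\begin{equation}\label{norm}
   \rho[w]=\lim_{n\to\infty}\Bigl\{\sup_xK_w^n(x,\Sigma)\Bigr\}^{1/n}\qquad\text{for bounded }w\ge w_* .
\end{equation}
Write $\rho:=\rho[w]\in(0,\infty)$, which is clearly at most the limit. By~\eqref{dom}, the kernel $S:=K_w^{2\ell}$
satisfies $S(x,\cdot)\le\kappa'\pi$ for a constant $\kappa'$. Let $\varphi_i$ be the $\pi$-density of the absolutely
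continuous part of $\mu K_*^i$. Irreducibility implies that $\sum_i\varphi_i>0$ $\pi$-almost everywhere. We can
therefore choose $j$ so large that
\[
   F:=G_j\cap\Bigl\{\sum_{i\le j}\varphi_i\ge1/j\Bigr\}\quad\text{satisfies}\quad
   \sup_xS(x,F^c)\le\kappa'\pi(F^c)\le\rho^{2\ell}.
\]
The definition of $F$ and~\eqref{rate} give, for all $n\ge0$,
\[
   \int_FK_w^n(x,F)\,\pi(\dd x)\le j^2\sum_{i,i'\le j}\mu K_w^{i+n+i'}(H)\le c\rho^n .
\]
Now decompose $S^n(x,\Sigma)$ according to the first and the last of its $n$ steps, $i$ and $i'$, that end in $F$,
if there are any. This yields
\[
   S^n(x,\Sigma)\le\rho^{2\ell n}+\sum_{1\le i\le i'\le n}\rho^{2\ell(i-1)}\,\kappa'c\rho^{2\ell(i'-i)}\,\rho^{2\ell(n-i')}
        \le c'n^2\rho^{2\ell n},
\]
uniformly in $x$, and \eqref{norm} follows.
\end{proof}

The first example below shows that the cap in the definition of $\Lambda_*$ is needed. The second lies outside
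Assumption~1.

\begin{example}
Attach i.i.d.\ variables $\zeta_\nu\ge1$ to the vertices, with $\E\zeta^\lambda=\infty$ for all $\lambda>0$. Let
$\G_\nu:=(\zeta_{\nu^{-1}},\zeta_\nu)$ and $A_\nu=D_\nu:=\eps\zeta_\nu/\zeta_{\nu^{-1}}$, where $0<\eps<1$. Assumption~1 holds
with $\ell=2$. Since $C_n=\eps^n\zeta_n/\zeta_0$, we have $\Lambda(\lambda)=\infty$ for $\lambda>0$, and so
$\inf_{[0,1]}\Lambda=0>-\ln b$ for every $b$. However, taking $H=[1,r]^2$ in~\eqref{minor}, with $r$ large, shows that
$\rho[A^\lambda]=\eps^\lambda$. The walk is thus recurrent exactly when $b\eps\le1$.

On a regular tree, the Borel--Cantelli lemma shows that $\zeta_\nu>\eps^{-|\nu|}$ for infinitely many $\nu$, so the
conductances are not summable. Hence even $\min_{[0,1]}\Lambda_*<-\ln b$ does not imply positive recurrence.
\end{example}

\begin{example}
Let $\G_n=\alpha\G_{n-1}+\sigma\zeta_n$, where $|\alpha|<1$, $\sigma>0$ and the $\zeta_n$ are independent standard normal. Let
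$A(x)=D(x)=e^{\gamma+x}$. Assumption~1 fails unless $\alpha=0$. Take $\pi$ standard normal, $H=[-1,1]$, $m=1$ and $\mu$
uniform on $H$. Every compact set lies in some $G_j$. The function $V(x):=e^{|x|}$ satisfies $KV\le V/(2b)$ outside a
compact set, and so Assumption~R holds.

Given $\G_0\in H$, the variable $\ln C_n$ is normal, with mean $\gamma n+O(1)$ and variance $n\sigma^2/(1-\alpha)^2+O(1)$. Its
covariance with $\G_n$ is bounded, so the restriction to $\{\G_n\in H\}$ changes $\E_\mu C_n^\lambda$ only by a bounded
factor. Thus, for every initial mark, the walk is transient if and only if
\[
   \min_{\lambda\in[0,1]}\Bigl\{\gamma\lambda+\frac{\sigma^2\lambda^2}{2(1-\alpha)^2}\Bigr\}>-\ln b .
\]
\end{example}

\section{Walks that alter each weight once}\label{once}

The walk of \cite[Section~4]{BC} is the case in which $D=L$ on $\{A\le B\}$ and $D=A$ elsewhere. Here $L$ is a constant,
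and $B\ge p>0$ is another function of the mark. The following theorem gives the exact threshold for every choice of
$D$. Its last part concerns a fixed tree $\mathcal T$, marked in the same way as $\Gcal$. Recall that the branching
number $\br(\mathcal T)$ is the supremum of the $\beta$ for which $\inf_\Pi\sum_{\nu\in\Pi}\beta^{-|\nu|}>0$, where $\Pi$ runs
over the sets of vertices that meet every ray~\cite{Ly90}.

\begin{theorem}\label{thm-once}
Suppose that Assumption~1 holds, let $\pi$ be as in~\eqref{dom}, and let $A$ and $D$ be arbitrary.
\begin{itemize}
\item[{\rm(i)}] For $\pi$-almost every $x$, we have $\lim_n\bP_x(T_n<T_{-1})^{1/n}=\theta$.
\item[{\rm(ii)}] For every initial mark, the walk on $\Gcal$ is transient if and only if $b\theta>1$.
\item[{\rm(iii)}] For every initial mark and every infinite, locally finite tree $\mathcal T$, the walk on $\mathcal T$
is transient if $\br(\mathcal T)\,\theta>1$, and recurrent if $\br(\mathcal T)\,\theta<1$.
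\end{itemize}
\end{theorem}

For the static walk, $\ln\theta=\min_{[0,1]}\Lambda_*$, and part~(iii) extends the threshold of~\cite{LP92} on general
trees to Markovian environments. We have no closed formula for $\theta$ when $D$ is arbitrary, but two further cases
are explicit.

\begin{corollary}\label{cor-once}
Suppose that Assumption~1 holds.
\begin{itemize}
\item[{\rm(i)}] If $D\ge1$, then $\theta=1$. The walk on $\Gcal$ is thus transient for every $b>1$ and every $A$.
\item[{\rm(ii)}] If $D$ equals a constant $d<1$, then
\[
   \theta=\lim_{n\to\infty}\Bigl\{\sup_x\E_x\prod_{i=1}^n\frac{A_i}{A_i+1-d}\Bigr\}^{1/n}.
\]
\end{itemize}
\end{corollary}

\begin{remark}
If $L,p\ge1$, then $D\ge1$. So part~(i) removes both Assumption~2 and the condition $b(1-\eta)>1$ from
\cite[Theorem~4.1]{BC}. If $A\equiv u_0$ and $D\equiv u_1<1$, then $\theta=u_0/(u_0+1-u_1)$. The walk is therefore recurrent
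when $bu_0=1-u_1+u_0$, as conjectured in \cite[Remark~1.6]{CHK}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-once}]
Part~(ii) follows from Theorem~\ref{thm-irred} and~\eqref{dom}.

For~(i), Lemma~\ref{lem-mart} gives $1=\E M_n\le c\beta^n\E_x\Psi_n$ for every $\beta>1/\theta$. This is the lower bound,
for every $x$. For the upper bound, use~\eqref{dom} to choose $j$ such that
$\sup_x\bP_x(\G_1,\dots,\G_n\notin G_j)\le c\theta^n$ for all $n$. By \eqref{super} and~\eqref{rate},
\[
   \E_\mu[\Psi_k;\G_k\in G_j]\le j\sum_{i=0}^ja_{k+i}(\Psi)\le c\theta^k .
\]
Decomposing at the last time $k\le n$ with $\G_k\in G_j$, and using $\Psi_n\le\Psi_k$, we obtain
$\E_\mu\Psi_n\le c(n+1)\theta^n$. So, for $t>\theta$, the function $V(x):=\sum_nt^{-n}\E_x\Psi_n$ is finite $\mu$-almost
everywhere. By~\eqref{super}, $tV\ge K_*V$. The set $\{V<\infty\}$ is thus non-empty and absorbing, and has
$\pi$-measure $1$. Letting $t$ decrease to $\theta$ along a sequence proves~(i).

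For~(iii), note that Lemma~\ref{lem-cross} holds on any tree. Suppose first that $1/\theta<\beta<\beta'<\br(\mathcal T)$.
By the max-flow min-cut theorem (see~\cite{Ly90}), there is a function $\phi\ge0$ with $\phi(\rt)=1$,
$\phi(\nu)=\sum_i\phi(\nu i)$ and $\phi(\nu)\le c(\beta')^{-|\nu|}$. With $M$ as in Lemma~\ref{lem-mart}, the martingale
$W_n:=\sum_{|\nu|=n}\phi(\nu)M_\nu$ satisfies
\[
   \E(W_{n+1}-W_n)^2\le\sum_{|\nu|=n}\phi(\nu)^2\,\E M_{n+1}^2\le c(\beta/\beta')^n .
\]
It is bounded in $L^2$, and transience follows as in Proposition~\ref{prop-surv}(a).

Suppose instead that $\theta<t<1/\br(\mathcal T)$. If $x$ satisfies~(i), then $\bP_x(\nu\text{ is open})\le ct^{|\nu|}$. The
probability of an open ray is then at most $c\inf_\Pi\sum_{\nu\in\Pi}t^{|\nu|}=0$. This remains true for any value
$N_\rt\ge1$, because the null sets of the law of $Y_{\rt i}$ do not depend on that value. For a general initial mark,
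\eqref{dom} shows that almost surely all the marks in generation $2\ell$ satisfy~(i). The subtrees rooted in that
generation are finite or have branching number at most $\br(\mathcal T)$, so none of them contains an infinite open line.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-once}]
Let $s:=0$ in case~(i) and $s:=1-d$ in case~(ii), and put $w:=A/(A+s)\ge w_*$. By~\eqref{norm}, it suffices to show that
$\theta=\rho[w]$. In both cases there are constants $\eps_i\to0$ such that $s\le1/Z_{i-1}\le s+\eps_i$. So the $i$-th factor
of $\Psi_n$ is at most $w(\G_i)$, whence $\theta\le\rho[w]$.

The same factor is always at least $w_*(\G_i)$, and it is at least $w(\G_i)/(1+r\eps_i)$ if $A_i\ge1/r$. Form blocks as in the
proof of Theorem~\ref{thm-irred}(iii). Using the first bound on the connecting steps and the second on the free steps gives
\[
   a_{jk}(\Psi)\ \ge\ \prod_{i\le jk}(1+r\eps_i)^{-1}\,
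   \Bigl\{\delta\,\E_\mu\Bigl[\prod_{i=1}^{k-m}w(\G_i)\one_{\{A_i\ge1/r\}};\ \G_{k-m}\in H\Bigr]\Bigr\}^j .
\]
Take $jk$-th roots, let $j\to\infty$ and then $r\to\infty$, and take the supremum over $k$. By~\eqref{rate}, $\theta\ge\rho[w]$.
\end{proof}

When both $K$ and $D$ are arbitrary, Proposition~\ref{prop-surv} still applies, but Theorem~\ref{thm-general} can fail.

\begin{example}
On the binary tree, let $\G_\nu=|\nu|$, $D\equiv4$ and $A_n=2\cdot4^{1-n}$. Since $4^{n-1}\le Z_{n-1}\le4^n/3$, we have
$\Psi_n\ge(2/3)^n$, and so $b_c\le3/2<b$. We claim that the walk is nevertheless recurrent.

Write the first point of $Q_\nu$ as $\zeta_\nu/A_\nu$, so that the $\zeta_\nu$ are independent standard exponential variables.
For an open vertex $\nu$ in generation $n\ge1$, put $t_\nu:=L_{\nu^{-1}}-\zeta_\nu/A_\nu>0$ and
$\Delta_\nu:=4^{-n}(L_\nu-4t_\nu)$. Then
\begin{equation}\label{budget}
   4^{-n}L_\nu=4^{1-n}L_{\nu^{-1}}-\zeta_\nu/2+\Delta_\nu .
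\end{equation}
Set $\Delta_\nu:=0$ if $\nu$ is not open. Given $t_\nu>0$, the variable $N_\nu-1$ is Poisson with mean $4t_\nu$, so $L_\nu$ has
mean $1+4t_\nu$ and variance $1+8t_\nu$. As $\E L_{\nu^{-1}}\le Z_{n-1}$, it follows that
\[
   \E\Delta_\nu^2\le16^{-n}(2+8Z_{n-1})\le4^{1-n},\qquad
   \E\max_{|\nu|=n}|\Delta_\nu|\le(2^n4^{1-n})^{1/2}=2^{1-n/2}.
\]
Hence $\sum_n\max_{|\nu|=n}|\Delta_\nu|<\infty$ almost surely, and \eqref{budget} shows that the $\zeta_\nu$ are summable along any
open ray. On the other hand, let $S_\nu$ be the sum of the $\zeta$'s along the ancestral line of $\nu$. Then
$\E\sum_{|\nu|=n}e^{-2S_\nu}=(2/3)^n$, so almost surely the $\zeta_\nu$ are summable along no ray. This proves the claim.

In the notation of~\cite{CKS}, with $\rt^{-1}$ as the root, this is the generalized once-reinforced walk in which the edge
$\{\nu^{-1},\nu\}$ has initial weight $2$ and reinforced weight $4^{|\nu|}$. Its index
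$RT=\sup\{\lambda\colon\inf_\Pi\sum_{\nu\in\Pi}\Psi_{|\nu|}^\lambda>0\}$ is at least $\ln2/\ln(3/2)>1$. Theorem~5 of~\cite{CKS} deduces
transience from $RT>1$ under an additional hypothesis, which ensures quasi-independence. Its authors expected the theorem to
fail without quasi-independence, and the example confirms this.
\end{example}

\section{Appendix}

The following estimate is standard; compare \cite{LP92} and \cite[Section~2]{BC}. We include a direct proof.

\begin{proposition}\label{prop-tilt}
Let $\chi$ be a non-zero finite measure on $\R$ with compact support, and let $g(\lambda):=\int e^{\lambda s}\chi(\dd s)$. Put
\[
   I_j:=\int\exp\Bigl\{\min_{0\le l\le j}(s_1+\dots+s_l)\Bigr\}\,\chi(\dd s_1)\cdots\chi(\dd s_j).
\]
Then $\liminf_jI_j^{1/j}\ge\min_{\lambda\in[0,1]}g(\lambda)$.
\end{proposition}

\begin{proof}
Let $\lambda$ minimize $g$ on $[0,1]$. Let $(S_l)$ be a random walk started at $0$ whose steps have law
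$e^{\lambda s}\chi(\dd s)/g(\lambda)$, and hence mean $\bar s:=g'(\lambda)/g(\lambda)$. Then
\[
   I_j=g(\lambda)^j\,\E\exp\Bigl\{\min_{0\le l\le j}S_l-\lambda S_j\Bigr\}.
\]
By the strong law of large numbers, the exponent divided by $j$ converges almost surely to $(\bar s\wedge0)-\lambda\bar s$. This
limit is zero, because $\bar s=0$ if $0<\lambda<1$, while $\bar s\ge0$ if $\lambda=0$ and $\bar s\le0$ if $\lambda=1$. For every $\eps>0$,
the expectation is therefore at least $e^{-\eps j}/2$ when $j$ is large.
\end{proof}

\end{document}
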